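\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}^2}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Nonexistence of large excited nuclei]{A capacitary inequality and its application to the nonexistence of large excited nuclei in the liquid drop model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground states of Gamow's liquid drop model are now completely known, and none exists above a critical mass. Equilibrium shapes, however, exist for every mass. We prove that every connected equilibrium of mass $A$, stable or not and of any topology, has energy per particle at least $\frac95(4\pi\log A)^{1/3}$. Known toroidal equilibria come asymptotically within five percent of this bound. It follows that bound nuclei have bounded mass, even if excited states are admitted, and that energy barriers tend to zero as $A\to\infty$, uniformly in the shape. These facts are derived from a Willmore-type inequality for charged drops, whose constant is optimal. The tool is a nonlinear form of a capacitary estimate of Chodosh and Gianocca.
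\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the limit that Gamow's liquid drop model \cite{Ga,BoWh} places on the size of a nucleus. The model is expected to explain that
\begin{enumerate}
\item[(a)] ground states are spherical and cease to exist above a critical mass,
\item[(b)] a sphere survives beyond this mass as a metastable state, up to a second critical mass, and
\item[(c)] a sufficiently heavy nucleus is not bound, whatever its shape.
\end{enumerate}
The first two statements are theorems. Our main purpose is to prove the third. We begin by fixing the notation.

A nucleus is a set $\Omega\subset\R^3$ of volume $|\Omega|=A$. Its energy is
$$
\E(\Omega):=\per\Omega+D(\Omega)\,,\qquad D(\Omega):=\frac12\int_\Omega v_\Omega\,dx\,,\qquad v_\Omega(x):=\int_\Omega\frac{dy}{|x-y|}\,.
$$
The physical energy contains in addition a volume term $-a_VA$, where $a_V>0$ is a constant. This term does not affect the shape, but it decides whether the nucleus is \emph{bound}, that is, whether $\E(\Omega)<a_VA$.

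We call $\Omega$ \emph{regular} if it is a bounded open set with boundary of class $C^3$. We write $H$ for the sum of the principal curvatures, so that $H=2$ on the unit sphere. A regular set is an \emph{equilibrium} if it is a critical point of $\E$ at fixed volume, that is, if
\begin{equation}\label{eq:el}
H+v_\Omega=\lambda\qquad\text{on}\ \partial\Omega
\end{equation}
for some constant $\lambda$. Ground states, metastable states and smooth fission saddles are all equilibria.

Here is the present state of (a) and (b).
\begin{enumerate}
\item[(a)] For $A\le 5(2-2^{2/3})/(2^{2/3}-1)\approx3.51$ the only minimizers of $\E$ at volume $A$ are balls. For larger $A$ there is no minimizer.
\item[(b)] The ball is a local minimizer for $A<10$ and is unstable for $A>10$.
\end{enumerate}
Statement (a) was conjectured in \cite{ChPe} and proved by Chodosh and Gianocca \cite{ChGi}. Nonexistence for large $A$ had been shown earlier by Kn\"upfer and Muratov \cite{KnMu}, Lu and Otto \cite{LuOt} and Frank, Killip and Nam \cite{FrKiNa}. Frank and Lieb \cite{FrLi} had shown that a heaviest and a most tightly bound ground state exist. Statement (b) goes back to Bohr and Wheeler \cite{BoWh}; for a proof see Bonacini and Cristoferi \cite{BoCr}.

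Neither fact implies (c). The proofs of nonexistence compare $\Omega$ with a configuration of distant fragments, and an excited state need not win this comparison. Indeed, there are many equilibria of large mass: balls, the tori of Ren and Wei \cite{ReWe}, the Delaunay-like rings of del Pino, Musso and Z\'u\~niga \cite{dPMuZu}, and shapes that bifurcate from large balls \cite{DRGrMu}. So the question is whether some shape can stay in equilibrium at a bounded cost per particle as $A\to\infty$. We show that none can (see Theorem \ref{main}).
\begin{enumerate}
\item[(c)] Every connected equilibrium of mass $A\geq1$ satisfies
$$
\frac{\E(\Omega)}{A}\geq\frac95\,(4\pi\log A)^{1/3}\,.
$$
In particular, a bound one has $\log A<125\,a_V^3/(2916\pi)$.
\end{enumerate}
Nothing is assumed about stability, symmetry, genus or cavities. The constant is $\frac95(4\pi)^{1/3}\approx4.18$, while the tori of \cite{ReWe} have the constant $3\pi^{1/3}\approx4.39$. Thus the order of growth is optimal.

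Physically, an excited state is of interest only if a barrier protects it. Our next result says that large nuclei have almost no such protection (see Theorem \ref{barrier} and Corollary \ref{local}).
\begin{enumerate}
\item[(d)] The energy of any connected equilibrium of large mass $A$ can be lowered by moving a volume $O(1/\log A)$, across a barrier of height $O((\log A)^{-2/3})$.
\end{enumerate}
This extends the nonexistence theorem of \cite{KnMu,LuOt} from global minimizers to sets that minimize in an $L^1$-neighborhood of any fixed size.

One expects more than (c) and (d), namely that there is no stable equilibrium at all for $A>10$. We do not prove this. In particular, our results leave open the possibility of large stable equilibria that are unbound and have a tiny barrier.

\medskip

A second purpose of the paper is to prove the following geometric inequality, from which (c) and (d) are derived (see Theorem \ref{willmore}).
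\begin{enumerate}
\item[(e)] Every connected regular set of volume $A$ satisfies
$$
\int_{\partial\Omega}(H+v_\Omega)^2\,d\sigma\geq16\pi A\log A\,,
$$
and the constant $16\pi$ is optimal as $A\to\infty$.
\end{enumerate}

The method comes from \cite{ChGi}. There \eqref{eq:el} is integrated against the equilibrium measure of $\Omega$, and the curvature term is estimated by means of Bochner's formula and the Gauss--Bonnet theorem on the level sets of the capacitary potential. This in turn builds on the monotonicity formulas of Agostiniani and Mazzieri \cite{AgMa}. Related uses of level sets of harmonic functions appear in \cite{St,MuWa}. The estimate in \cite{ChGi} is linear, and it gives a lower bound on $\E(\Omega)/A$ that stays bounded as $A\to\infty$. What we add is that the same ingredients yield a nonlinear differential inequality which can be integrated exactly. The result, Proposition \ref{cap}, has the estimate of \cite{ChGi} as its tangent at the ball. It also detects the logarithmic divergence of the Coulomb energy of a long filament, which is the mechanism behind (c).

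\section{A capacitary inequality}

Throughout this section $K\subset\R^3$ is the closure of a connected regular set, and $\R^3\setminus K$ is assumed to be connected. The capacitary potential $u$ of $K$ is the continuous function that equals $1$ on $K$, is harmonic outside $K$ and tends to zero at infinity. On $\partial K$ its gradient is taken from the outside. We recall the classical identity
\begin{equation}\label{eq:equil}
\frac1{4\pi}\int_{\partial K}\frac{|\nabla u(y)|}{|x-y|}\,d\sigma(y)=1\qquad\text{for all}\ x\in K\,.
\end{equation}
Expressions such as $(\sinh k)/k$ are extended by continuity to $k=0$.

\begin{proposition}\label{cap}
There is a unique $k\geq0$ such that
$$
\frac1{4\pi}\int_{\partial K}|\nabla u|^2\,d\sigma=\Big(\frac{\sinh k}{k}\Big)^2,
$$
and with this $k$ one has
\begin{equation}\label{eq:cap}
\frac1{4\pi}\int_{\partial K}H|\nabla u|\,d\sigma\geq\frac{\sinh 2k}{k}\,.
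\end{equation}
\end{proposition}

\begin{proof}
Let $g:=|\nabla u|$. For a regular value $s\in(0,1)$ let $\Sigma_s:=\{u=s\}$, with unit normal $\nu:=-\nabla u/g$, second fundamental form $\II$ and mean curvature $H=\Div\nu$. Put $\Sigma_1:=\partial K$ and
$$
B(s):=\int_{\Sigma_s}g^2\,d\sigma\,,\qquad M(s):=\int_{\Sigma_s}Hg\,d\sigma\,.
$$
By Sard's theorem almost every $s$ is regular. The function $u$ is $C^2$ up to $\partial K$, and $g>0$ there by Hopf's lemma. Hence all $s$ near $1$ are regular, and $B$ and $M$ are continuous at $s=1$. The expansion $u=c|x|^{-1}+O(|x|^{-2})$ with $c>0$, which may be differentiated, shows that $B(s)$ and $M(s)$ tend to zero as $s\to0$.

Each regular $\Sigma_s$ is connected. Indeed, by the maximum principle every component of $\{u>s\}$ meets $K$, and $\{u<s\}$ has no bounded component. Thus $\R^3\setminus\Sigma_s$ has exactly two components, whereas a closed surface with $j$ components divides $\R^3$ into $j+1$ regions.

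We first derive differential relations between $B$ and $M$. Since $u$ is harmonic, we have $Hg^2=\nabla g\cdot\nabla u=\Div(g\nabla u)$ wherever $g>0$. The field $g\nabla u$ is $C^1$, and its divergence vanishes where $g=0$. The divergence theorem and the coarea formula give, for regular values $s_1<s_2$,
\begin{equation}\label{eq:B}
B(s_2)-B(s_1)=\int_{s_1}^{s_2}M(s)\,ds\,.
\end{equation}
Next, let $g_\varepsilon:=(g^2+\varepsilon)^{1/2}$. Then
$$
\Delta g_\varepsilon=\frac{|\nabla^2u|^2}{g_\varepsilon}-\frac{|\nabla^2u\,\nabla u|^2}{g_\varepsilon^3}\geq0\,.
$$
Where $g>0$, the tangential part of $\nabla^2u$ is $\pm g\,\II$, and so
$$
\Delta g_\varepsilon\geq\frac{|\nabla^2u|^2-|\nabla^2u\,\nu|^2}{g_\varepsilon}\geq\frac{g^2|\II|^2}{g_\varepsilon}\,.
$$
We integrate this over $\{s_1<u<s_2\}$ and let $\varepsilon\to0$. The flux of $\nabla g_\varepsilon$ through $\Sigma_{s_j}$ in the direction $-\nu$ tends to $M(s_j)$. By Fatou's lemma and the coarea formula,
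\begin{equation}\label{eq:M}
M(s_2)-M(s_1)\geq\int_{s_1}^{s_2}\int_{\Sigma_s}|\II|^2\,d\sigma\,ds\,.
\end{equation}
Thus $M$ extends to a non-decreasing function on $(0,1]$. In view of \eqref{eq:B} we extend $B$ by $B(s)=\int_0^sM$.

We bound the right side of \eqref{eq:M} in two ways. First, $|\II|^2\geq H^2/2$, and Willmore's inequality says that $\int_{\Sigma_s}H^2\geq16\pi$. Therefore
\begin{equation}\label{eq:lower}
M(s)\geq8\pi s\qquad\text{and}\qquad B(s)\geq4\pi s^2\,.
\end{equation}
Since $(\sinh k)/k$ increases strictly from $1$ to $\infty$, this proves the existence and uniqueness of $k$.

Second, $|\II|^2$ equals $H^2$ minus twice the Gauss curvature. Since $\Sigma_s$ is connected, the Gauss--Bonnet theorem and the Schwarz inequality give
$$
\int_{\Sigma_s}|\II|^2\,d\sigma\geq\int_{\Sigma_s}H^2\,d\sigma-8\pi\geq\frac{M(s)^2}{B(s)}-8\pi\,.
$$
Consequently,
\begin{equation}\label{eq:ode}
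M'\geq\frac{M^2}{B}-8\pi\qquad\text{almost everywhere in}\ (0,1)\,.
\end{equation}

It remains to integrate \eqref{eq:ode}. Consider
$$
Q:=\frac{M^2}{B^2}-\frac{16\pi}{B}\,.
$$
The function $M$ is positive and non-decreasing, and $B$ is positive and locally Lipschitz. Hence $Q$ has locally bounded variation, and the singular part of its derivative is non-negative. The absolutely continuous part is
$$
\frac{2M}{B^2}\Big(M'-\frac{M^2}{B}+8\pi\Big)\geq0\,.
$$
So $Q$ is non-decreasing. In terms of $b:=(B/4\pi)^{1/2}$, which satisfies $M=8\pi bb'$, the inequality $Q\leq Q(1)$ reads
$$
(b')^2\leq1+\tfrac14\,Q(1)\,b^2\,,\qquad b(0)=0\,.
$$
If $Q(1)$ were negative, we would get $b(1)<1$, contrary to \eqref{eq:lower}. Thus $Q(1)=4\kappa^2$ for some $\kappa\geq0$, and separation of variables yields $b(1)\leq(\sinh\kappa)/\kappa$. Since $b(1)=(\sinh k)/k$, this means that $\kappa\geq k$. Finally, by the definition of $Q(1)$,
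$$
\frac{M(1)}{4\pi}=2b(1)\sqrt{1+\kappa^2b(1)^2}\geq2\,\frac{\sinh k}{k}\,\cosh k\,,
$$
which is \eqref{eq:cap}.
\end{proof}

\begin{remark}
A comparison of power series shows that $(\sinh2k)/k\geq4(\sinh k)^2/k^2-2$, with a difference of order $k^4$ at $k=0$. So \eqref{eq:cap} contains the inequality
$$
\int_{\partial K}H|\nabla u|\,d\sigma\geq4\int_{\partial K}|\nabla u|^2\,d\sigma-8\pi
$$
of \cite[Lemma 2.1]{ChGi}. For large $k$ it replaces the factor $4$ by a factor that grows like $\log\int_{\partial K}|\nabla u|^2$.
\end{remark}

In the application the parameter $k$ is unknown and has to be optimized over. This leads to the function
$$
\Psi(A):=\min_{k\geq0}\Big(\frac{Ak}{\sinh k}+2\cosh k\Big)\,.
$$

\begin{lemma}\label{psi}
One has $\Psi(A)=A+2$ for $0<A\leq6$, and $\Psi(A)^2\geq4A\log A$ for all $A>0$.
\end{lemma}

\begin{proof}
The first claim follows from $k/\sinh k\geq1-k^2/6$ and $2\cosh k\geq2+k^2$.

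For the second one, fix $k\geq0$ and put
$$
m:=\frac{\sinh2k}{k}\,,\qquad\beta:=2k\coth k\geq2\,,\qquad t:=\frac12\log\frac Am\,.
$$
Then
$$
\Big(\frac{Ak}{\sinh k}+2\cosh k\Big)^2=\frac{\beta(A+m)^2}{m}=4A\beta\cosh^2t\,.
$$
We have $\log m\leq\beta-\frac12$. In fact, $m\leq\sinh2<e^{3/2}$ if $k\leq1$, and $m\leq\frac12e^{2k}\leq e^{\beta-1/2}$ if $k\geq1$. Therefore
$$
\beta\cosh^2t\geq\beta+\beta t^2\geq\beta+2t-\beta^{-1}\geq\log m+2t=\log A\,,
$$
as claimed.
\end{proof}

\section{Application to the liquid drop model}

\subsection{Results}

Our first theorem concerns arbitrary connected sets. For $A\to0$ it reduces to Willmore's inequality.

\begin{theorem}\label{willmore}
Let $\Omega$ be a connected regular set with $|\Omega|=A$. Then
\begin{equation}\label{eq:willmore}
\int_{\partial\Omega}(H+v_\Omega)^2\,d\sigma\geq4\pi\Psi(A)^2\geq16\pi A\log A\,.
\end{equation}
The first inequality is an equality for balls with $A\leq6$. The infimum of the left side over all such $\Omega$ is $(16\pi+o(1))A\log A$ as $A\to\infty$.
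\end{theorem}

For equilibria this turns into a bound on the energy, which is our main result.

\begin{theorem}\label{main}
Let $\Omega$ be a connected equilibrium with $|\Omega|=A$. Then
\begin{equation}\label{eq:main}
\frac{\E(\Omega)}{A}\geq\frac95\Big(\frac{\pi\Psi(A)^2}{A}\Big)^{1/3}.
\end{equation}
In particular, $\E(\Omega)\geq\frac95A\,(4\pi\log A)^{1/3}$ if $A\geq1$.
\end{theorem}

The ball of volume $4$ gives equality in \eqref{eq:main}.

The next theorem bounds the energy barrier. A family of sets $\Omega_t$ is called continuous if $t\mapsto\chi_{\Omega_t}$ is continuous in $L^1(\R^3)$. We have not tried to optimize the numerical constants.

\begin{theorem}\label{barrier}
Let $\Omega$ be a connected equilibrium with $|\Omega|=A\geq e^{80}$, and let $\delta:=80/\log A$. There is a continuous family $(\Omega_t)_{0\leq t\leq1}$ of sets of volume $A$ such that $\Omega_0=\Omega$, $\E(\Omega_1)<\E(\Omega)$ and
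$$
|\Omega_t\Delta\Omega|\leq\delta\,,\qquad\E(\Omega_t)\leq\E(\Omega)+6\,\delta^{2/3}\qquad\text{for all}\ 0\leq t\leq1\,.
$$
\end{theorem}

We say that a set $\Omega$ of finite perimeter and finite positive volume is a \emph{$\delta$-local minimizer} if $\E(\Omega)\leq\E(\Omega')$ whenever $|\Omega'|=|\Omega|$ and $|\Omega'\Delta\Omega|\leq\delta$. For such sets neither regularity nor connectedness has to be assumed.

\begin{corollary}\label{local}
Let $\delta>0$ and let $\Omega$ be a $\delta$-local minimizer with $|\Omega|=A$. Then \eqref{eq:main} holds. If $\delta\leq1$, then $A<e^{80/\delta}$.
\end{corollary}

\subsection{Proof of Theorems \ref{willmore}, \ref{main} and \ref{barrier}}

\begin{proof}[Proof of Theorem \ref{willmore}]
Let $K$ be the complement of the unbounded component of $\R^3\setminus\overline\Omega$. Then $K$ satisfies the assumptions of Section 2, $\Omega\subset K$ and $\partial K\subset\partial\Omega$, and the outer normals agree on $\partial K$. Let $u$ and $k$ be as in Proposition \ref{cap}. Integrating \eqref{eq:equil} over $\Omega$ we find
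$$
\frac1{4\pi}\int_{\partial K}v_\Omega|\nabla u|\,d\sigma=A\,.
$$
We add this to \eqref{eq:cap} and use the Schwarz inequality. This gives
\begin{equation}\label{eq:schwarz}
A+\frac{\sinh2k}{k}\leq\frac1{4\pi}\int_{\partial K}(H+v_\Omega)|\nabla u|\,d\sigma\leq\frac{\sinh k}{k}\Big(\frac1{4\pi}\int_{\partial K}(H+v_\Omega)^2\,d\sigma\Big)^{1/2}.
\end{equation}
After division by $(\sinh k)/k$ the left side is at least $\Psi(A)$. Together with Lemma \ref{psi} this proves \eqref{eq:willmore}.

On the boundary of a ball of radius $R$ one has $H+v_\Omega=(2+A)/R$. By Lemma \ref{psi} this gives equality if $A\leq6$.

For the last assertion let $\Omega$ be the solid torus obtained by rotating a disc of radius $a$ whose center lies at distance $R\gg a$ from the axis. Then
$$
A=2\pi^2a^2R\,,\qquad\per\Omega=2A/a\,,\qquad H=a^{-1}+O(R^{-1})\,.
$$
Consider two points of the closed disc, at distances $\rho,\rho'$ from the axis and at distance $d$ from each other. The potential at the first point of the circle through the second is
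$$
\int_0^{2\pi}\frac{\rho'\,d\varphi}{\sqrt{d^2+4\rho\rho'\sin^2(\varphi/2)}}=\big(2+O(a/R)\big)\log\frac Rd+O(1)\,.
$$
Integrating over the disc we obtain, uniformly on $\overline\Omega$,
\begin{equation}\label{eq:torus}
v_\Omega=2\pi a^2\big(\log(R/a)+O(1)\big)\,.
\end{equation}
We choose $a=(2\pi\log A)^{-1/3}$. Then $\log(R/a)\sim\log A$ and $H+v_\Omega\sim2/a$. Hence the left side of \eqref{eq:willmore} is asymptotic to $8A/a^3=16\pi A\log A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We abbreviate $P=\per\Omega$, $D=D(\Omega)$ and $\E=P+D$. Differentiating the volume, the perimeter and the Coulomb energy of $\ell\Omega$ at $\ell=1$, we obtain for every regular set
\begin{equation}\label{eq:dilation}
\int_{\partial\Omega}x\cdot\nu\,d\sigma=3A\,,\qquad\int_{\partial\Omega}(H+v_\Omega)\,x\cdot\nu\,d\sigma=2P+5D\,.
\end{equation}
For an equilibrium this is the virial relation $3\lambda A=5\E-3P$. On the other hand, Theorem \ref{willmore} and \eqref{eq:el} give $\lambda^2P\geq4\pi\Psi(A)^2$. Thus
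\begin{equation}\label{eq:algebra}
36\pi A^2\Psi(A)^2\leq(5\E-3P)^2P\leq\frac{500}{81}\,\E^3\,,
\end{equation}
where the last step is a maximization over $0\leq P\leq\E$, with the maximum at $P=5\E/9$. This is \eqref{eq:main}. The second assertion follows from Lemma \ref{psi}.
\end{proof}

For the proof of Theorem \ref{barrier} we evaporate a small part of $\Omega$ that carries too much energy. Cutting arguments of this type are standard in the subject; compare \cite{KnMu,LuOt}. We write
$$
f(m):=(36\pi)^{1/3}m^{2/3}(1+m/5)
$$
for the energy of a ball of volume $m$, and note that $f(m)/m$ decreases on $(0,5/2]$.

\begin{proof}[Proof of Theorem \ref{barrier}]
We have $\delta\leq1$. Since $320\pi>1000$, Theorem \ref{main} gives
\begin{equation}\label{eq:high}
\E(\Omega)\geq18\,\delta^{-1/3}A\,.
\end{equation}
We divide $\R^3$ into cubes $Q$ of side $\ell:=(\delta/4)^{1/3}$, and let $\Gamma$ be the union of their faces. The average of $\Hs(\Omega\cap\Gamma)$ over all translations of the grid is $3A/\ell$. So we may assume that $\Hs(\Omega\cap\Gamma)\leq3A/\ell$ and $\Hs(\partial\Omega\cap\Gamma)=0$. For each cube put
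$$
m_Q:=|\Omega\cap Q|\,,\qquad w_Q:=\Hs(\partial\Omega\cap Q)-\Hs(\Omega\cap\partial Q)+\frac12\int_{\Omega\cap Q}v_\Omega\,dx\,.
$$
Then $m_Q\leq\delta/4$ and $\sum_Qw_Q\geq\E(\Omega)-6A/\ell$. If $U$ is a union of cubes, then
$$
D(\Omega)-D(\Omega\setminus U)=\int_{\Omega\cap U}v_\Omega\,dx-D(\Omega\cap U)\geq\frac12\int_{\Omega\cap U}v_\Omega\,dx\,,
$$
and therefore
\begin{equation}\label{eq:remove}
\E(\Omega\setminus U)\leq\E(\Omega)-\sum_{Q\subset U}w_Q\,.
\end{equation}

Let $\gamma:=f(\delta/4)/(\delta/4)$, and call $Q$ \emph{hot} if $w_Q>\gamma m_Q$. There are finitely many hot cubes. We have $\gamma<8.07\,\delta^{-1/3}$ and $6/\ell<9.53\,\delta^{-1/3}$. By \eqref{eq:high},
\begin{equation}\label{eq:hot}
\sum_{Q\ \text{hot}}w_Q\geq\E(\Omega)-6A/\ell-\gamma A\geq0.4\,\delta^{-1/3}A>f(\delta/4)\,.
\end{equation}
We claim that there is a union $U$ of hot cubes such that $m:=|\Omega\cap U|$ satisfies
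\begin{equation}\label{eq:gain}
m\leq\delta/2\qquad\text{and}\qquad\sum_{Q\subset U}w_Q>f(m)\,.
\end{equation}
If the hot cubes contain a total mass of at most $\delta/4$, we take all of them and use \eqref{eq:hot}. Otherwise we add hot cubes one at a time until $m>\delta/4$. Then $m\leq\delta/2$ and $\sum_{Q\subset U}w_Q>\gamma m\geq f(m)$. This proves the claim.

We now remove the cubes of $U$ from $\Omega$ one after the other, each by sweeping a plane across it parallel to a face. At the same time we deposit the removed volume in a growing ball with a fixed, distant center. This defines a continuous family $\Omega_t$ with $|\Omega_t|=A$ and $|\Omega_t\Delta\Omega|\leq2m\leq\delta$. The interaction of the ball with the rest is as small as we like, uniformly in $t$, if the center is far enough away. Hence $\E(\Omega_1)<\E(\Omega)$ by \eqref{eq:remove} and \eqref{eq:gain}.

At an intermediate time, the cubes that have been removed completely do not raise the energy, by \eqref{eq:remove}. The partly removed cube adds at most $6\ell^2<2.4\,\delta^{2/3}$, and the ball adds at most $f(\delta/2)<3.4\,\delta^{2/3}$. This gives the bound on $\E(\Omega_t)$.
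\end{proof}

Corollary \ref{local} is an immediate consequence of Theorems \ref{main} and \ref{barrier} and the following lemma, which is a version of Earnshaw's theorem.

\begin{lemma}\label{earnshaw}
Up to a null set, every $\delta$-local minimizer is a connected equilibrium.
\end{lemma}

\begin{proof}
By \cite[Thm. 2.7]{BoCr}, a local minimizer in $\R^3$ is equivalent to a bounded open set with $C^3$ boundary. It is therefore an equilibrium.

Suppose that $\Omega$ is not connected. Let $x_0$ be a point of $\overline\Omega$ farthest from the origin, let $\Omega'$ be a component whose closure does not contain $x_0$, and let $\Omega'':=\Omega\setminus\Omega'$. Then $x_0\in\partial\Omega''$, and $x_0$ lies in the unbounded component $G$ of $\R^3\setminus\overline{\Omega'}$.

For small $y\in\R^3$ let $\Omega^y:=(\Omega'+y)\cup\Omega''$. The function $y\mapsto\E(\Omega^y)$ is harmonic near $0$ and has a local minimum there, so it is constant. Hence, for small $y$, the set $\Omega^y$ is a $\delta/2$-local minimizer and satisfies \eqref{eq:el} with some multiplier. Subtracting the equations for $\Omega^y$ and $\Omega$, we see that $v_{\Omega'}(x-y)-v_{\Omega'}(x)$ does not depend on $x\in\partial\Omega''$. If $\tau$ is a unit tangent vector to $\partial\Omega''$ at $x_0$, it follows that
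$$
\partial_\tau v_{\Omega'}(x_0-y)=\partial_\tau v_{\Omega'}(x_0)\qquad\text{for all small}\ y\,.
$$
By analyticity $\partial_\tau v_{\Omega'}$ is constant in $G$, and by its decay at infinity it is zero. Thus $v_{\Omega'}$ is constant on distant lines parallel to $\tau$. This is impossible, since $v_{\Omega'}$ is positive and tends to zero at infinity.
\end{proof}

\section{Further remarks on large nuclei}

\subsection{How sharp is Theorem \ref{main}?}

The discussion in this subsection is not used in any proof.

For all large $A$, Ren and Wei \cite{ReWe} construct equilibria that are thin solid tori with asymptotically circular cross section. Let $a$ be the radius of the cross section and $R$ its distance from the axis. As in \eqref{eq:torus},
$$
\per\Omega\sim\frac{2A}{a}\,,\qquad D(\Omega)\sim\pi a^2A\log\frac Ra\,,\qquad\lambda\sim\frac1a+\frac{2D(\Omega)}{A}\,.
$$
The virial relation then gives $D(\Omega)\sim A/a$, so that $\pi a^3\log A\to1$ and
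$$
\frac{\E(\Omega)}{A}\sim3\,(\pi\log A)^{1/3}\,.
$$
This exceeds the lower bound by the factor $5/(3\cdot4^{1/3})<1.05$.

We do not know which of the two constants, if either, is the true one. The conditions for equality in \eqref{eq:schwarz} and \eqref{eq:algebra} suggest a thin closed tube that contains half of the mass, threaded with large balls that contain the other half. We have not constructed equilibria of this form.

\subsection{Equilibria with several components}

If the equilibrium is not connected, the logarithm of the total mass is replaced by an average over the components.

\begin{proposition}
Let $\Omega$ be an equilibrium of volume $A$ whose components have volumes $A_1,\ldots,A_N$. Then
$$
\Big(\frac{\E(\Omega)}{A}\Big)^3\geq\Big(\frac95\Big)^3\,4\pi\sum_{j=1}^N\frac{A_j}{A}\,\max\{\log A_j,0\}\,.
$$
\end{proposition}

\begin{proof}
The inequalities \eqref{eq:schwarz} for a component $\Omega_j$ remain true if $v_{\Omega_j}$ is replaced by the larger function $v_\Omega$. Thus $\lambda^2\per\Omega_j\geq4\pi\Psi(A_j)^2$. We sum over $j$, apply Lemma \ref{psi}, and argue as in \eqref{eq:algebra}.
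\end{proof}

So in a bound equilibrium, all but a small fraction of the mass lies in components of bounded volume.

\subsection{The gradient flow}

Since Theorem \ref{willmore} does not require \eqref{eq:el}, it also applies to moving drops. Consider the volume-preserving gradient flow of $\E$, in which $\partial\Omega_t$ moves with outer normal velocity $\lambda(t)-H-v_{\Omega_t}$. Here $\lambda(t)$ is the mean of $H+v_{\Omega_t}$ over $\partial\Omega_t$.

\begin{proposition}
Let $\Omega_0$ be a connected regular set of volume $A>1$ with
$$
\E(\Omega_0)<\tfrac95A\,(4\pi\log A)^{1/3}\,.
$$
Then the flow starting from $\Omega_0$ does not remain a smooth family of regular sets for all times.
\end{proposition}

\begin{proof}
Suppose it does. Then every $\Omega_t$ is connected. With $\eta:=H+v_{\Omega_t}-\lambda(t)$ and $\|\cdot\|$ the norm in $L^2(\partial\Omega_t)$, we have $\frac{d}{dt}\E(\Omega_t)=-\|\eta\|^2$. So $\|\eta\|\to0$ along a sequence of times. Along this sequence $P=\per\Omega_t$ is bounded above and away from zero.

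We place the origin in $\Omega_t$. Then \eqref{eq:dilation} gives
$$
|3\lambda A-5\E(\Omega_t)+3P|\leq\sqrt P\,\|\eta\|\diam\Omega_t\,.
$$
Topping \cite{To} has shown that a closed connected surface in $\R^3$ has diameter at most $C\int|H|\,d\sigma$. We apply this to the outer boundary of $\Omega_t$. Since $v_{\Omega_t}\leq CA^{2/3}$, we obtain
$$
\diam\Omega_t\leq C\big(|\lambda|P+A^{2/3}P+\sqrt P\,\|\eta\|\big)\,.
$$
The last two inequalities show that $\lambda$ stays bounded and that $3\lambda A=5\E(\Omega_t)-3P+o(1)$. By Theorem \ref{willmore}, $\lambda^2P+\|\eta\|^2\geq16\pi A\log A$. Arguing as in \eqref{eq:algebra} we find
$$
\E(\Omega_0)\geq\E(\Omega_t)\geq\tfrac95A\,(4\pi\log A)^{1/3}+o(1)\,,
$$
which is a contradiction.
\end{proof}

In particular, above a mass that depends only on $a_V$, every bound connected drop develops a singularity in finite time.

\begin{thebibliography}{99}

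\bibitem{AgMa} V. Agostiniani and L. Mazzieri, \emph{Monotonicity formulas in potential theory}. Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No. 6.

\bibitem{BoWh} N. Bohr and J. A. Wheeler, \emph{The mechanism of nuclear fission}. Phys. Rev. \textbf{56} (1939), 426--450.

\bibitem{BoCr} M. Bonacini and R. Cristoferi, \emph{Local and global minimality results for a nonlocal isoperimetric problem on $\R^N$}. SIAM J. Math. Anal. \textbf{46} (2014), 2310--2349.

\bibitem{ChGi} O. Chodosh and M. Gianocca, \emph{No compromise in the liquid drop model}. Preprint (2026), arXiv:2608.11517.

\bibitem{ChPe} R. Choksi and M. A. Peletier, \emph{Small volume-fraction limit of the diblock copolymer problem: II. Diffuse-interface functional}. SIAM J. Math. Anal. \textbf{43} (2011), 739--763.

\bibitem{DRGrMu} F. De Regibus, M. Grossi and M. Musso, \emph{Bifurcations in isoperimetric problems with nonlocal interactions}. Preprint (2026), arXiv:2604.19170.

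\bibitem{dPMuZu} M. del Pino, M. Musso and A. Z\'u\~niga, \emph{Delaunay-like compact equilibria in the liquid drop model}. Arch. Ration. Mech. Anal. (2025).

\bibitem{FrKiNa} R. L. Frank, R. Killip and P. T. Nam, \emph{Nonexistence of large nuclei in the liquid drop model}. Lett. Math. Phys. \textbf{106} (2016), 1033--1036.

\bibitem{FrLi} R. L. Frank and E. H. Lieb, \emph{A compactness lemma and its application to the existence of minimizers for the liquid drop model}. SIAM J. Math. Anal. \textbf{47} (2015), 4436--4450.

\bibitem{Ga} G. Gamow, \emph{Mass defect curve and nuclear constitution}. Proc. R. Soc. Lond. A \textbf{126} (1930), 632--644.

\bibitem{KnMu} H. Kn\"upfer and C. B. Muratov, \emph{On an isoperimetric problem with a competing nonlocal term II: The general case}. Comm. Pure Appl. Math. \textbf{67} (2014), 1974--1994.

\bibitem{LuOt} J. Lu and F. Otto, \emph{Nonexistence of a minimizer for Thomas--Fermi--Dirac--von Weizs\"acker model}. Comm. Pure Appl. Math. \textbf{67} (2014), 1605--1617.

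\bibitem{MuWa} O. Munteanu and J. Wang, \emph{Comparison theorems for 3D manifolds with scalar curvature bound}. Int. Math. Res. Not. (2023), 2215--2242.

\bibitem{ReWe} X. Ren and J. Wei, \emph{A toroidal tube solution to a problem involving mean curvature and Newtonian potential}. Interfaces Free Bound. \textbf{13} (2011), 127--154.

\bibitem{St} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}. J. Differential Geom. \textbf{122} (2022), 259--269.

\bibitem{To} P. Topping, \emph{Relating diameter and mean curvature for submanifolds of Euclidean space}. Comment. Math. Helv. \textbf{83} (2008), 539--546.

\end{thebibliography}

\end{document}
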